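\documentclass[11pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,esint}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ineq}{Inequalities}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}

\title{Curvature as a source of finite elastic strain:\\ potential estimates with locally injective deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

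\begin{document}
\maketitle

\begin{abstract}
The elastic strain that an incompatible finite strain field forces on a body is estimated in terms of curvature. For every uniformly positive, bounded, smooth metric on a bounded convex domain of dimension $n\ge3$, an orientation preserving, locally bi-Lipschitz deformation is constructed whose elastic strain is bounded pointwise by the Newtonian potential of the norm of the Riemann tensor. No smallness is assumed, and the constants involve no modulus of continuity of the metric. The estimate therefore extends to discontinuous strain fields whose incompatibility is a measure. For nonpositive sectional curvature a matching lower bound is proved: among uniformly locally injective deformations, the least elastic energy is comparable to the squared $H^{-2}$ norm of the curvature. This is the relation conjectured by Lewicka and Mahadevan. Finally, a potential estimate is derived for bodies containing both dislocations and disclinations, and it is shown that local injectivity cannot be required in that estimate.
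\end{abstract}

\section{Introduction}

Defects and metric anomalies strain a body because they make its natural strain field incompatible. In linear elasticity this relation is explicit. In three dimensions, a strain with a given incompatibility is obtained by convolving the latter with a kernel of degree $-1$ \cite{Kr}. Pandey and Gupta \cite{PG} developed the linear compatibility and incompatibility relations for piecewise smooth fields, with sources concentrated on interfaces. They left open the treatment of rougher fields and of nonlinear strain, and these two questions are the starting point of this paper.

At finite strain the natural state of a body $\Omega\subset\R^n$ is a Riemannian metric $g$, and its incompatibility is the curvature tensor $\Rm$. The elastic strain of a deformation $y$ is measured by
\[
e(y)=\dist\big(\nabla y,SO(n)\sqrt g\big).
\]
By Riemann's theorem, $\Rm=0$ on a simply connected body gives a deformation with $e(y)=0$; see \cite{Ma} for versions with Sobolev regularity. If $\Rm\neq0$, the infimum of the energy $\int e(y)^2$ is positive \cite{LP,KMS}. Estimating this infimum by the curvature is a basic open problem of incompatible elasticity \cite{KM,KMP}, and Lewicka and Mahadevan \cite{LM} conjectured that it is comparable to $\|\Rm\|_{H^{-2}}^2$. The closest result is that of Kupferman and Maor \cite{KM}, who proved the linearized conjecture for metrics converging uniformly to a compatible one. There are also lower bounds for positive curvature \cite{KS}, asymptotic results for small or thin bodies \cite{MS}, and rigidity estimates for bodies with dislocations only \cite{MSZ,CG}. In geometry, bi-Lipschitz flat coordinates have been obtained from the total curvature of a surface \cite{BL}, and from small mass together with an $L^2$ curvature bound in dimension three \cite{DS}. A curvature measure in dimension three, such as that of a line or a wall of defects, lies below the scale invariant class $L^{3/2}$.

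Our main result is that the potential bound of the linear theory holds at finite strain. Let $\Omega$ be bounded and convex, $n\ge3$, and $\Lambda^{-2}I\le g\le\Lambda^2I$. We construct an orientation preserving, locally $L$-bi-Lipschitz deformation $y$ such that
\begin{equation}\label{intro1}
e(y)(x)\le C\int_\Omega\frac{|\Rm|(z)}{|x-z|^{n-2}}\,dz\qquad\text{for almost every }x\in\Omega .
\end{equation}
The constants $L$ and $C$ depend only on $\Omega$ and $\Lambda$ (Theorem \ref{main}). Thus every such metric is approximated by a flat one, $\nabla y^T\nabla y$, with an error linear in the curvature. The bound passes to discontinuous strain fields, and it applies to stored energies that blow up as $\det\nabla y\to0$. If the sectional curvature is nonpositive, we also prove that
\begin{equation}\label{intro2}
\inf_y\|e(y)\|_{L^p(\Omega)}\approx\|\Rm\|_{W^{-2,p}(\Omega)},\qquad 1<p<\infty,
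\end{equation}
where $y$ ranges over uniformly locally injective Sobolev maps (Theorem \ref{two}). Without the injectivity condition, \eqref{intro2} does not hold with uniform constants.

The proof of \eqref{intro1} has three parts. Averaging parallel transport over base points gives a map with the desired strain, which may however fold or branch. Next, a Bochner identity for an auxiliary equation with an almost bounded flux shows that curvature of small mass cannot create branching. This part is related to the results of Heinonen, Kilpel\"ainen and Keith \cite{HKi,HKe}, who exclude branching by assuming Sobolev regularity of a coframe. No such regularity is available here. Lastly, the map is repaired on the set where the potential is large, by means of Sullivan's deformation theorem \cite{Su,TV}.

The paper is arranged as follows. Section \ref{prelim} develops the tools, including the theorem that excludes branching. Section \ref{inc} proves \eqref{intro1}, extends it to discontinuous fields, and proves \eqref{intro2}. Section \ref{defects} treats dislocations and disclinations as separate sources. Section \ref{conc} lists what remains open. Two technical proofs are given in the appendices.

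\section{Mathematical Preliminaries}\label{prelim}

\subsection{Notation}

Throughout, $n\ge3$ and $\Omega\subset\R^n$ is bounded, open and convex. After a translation and a dilation we assume $B(0,2)\subset\Omega$. We put $B_0=B(0,1)$, $A=\diam\Omega$ and $\delta(x)=\dist(x,\R^n\setminus\Omega)$. The function $\delta$ is concave on $\Omega$. For a ball or cube $Q$, the open concentric dilate is written $tQ$. The side of a cube is $\ell(Q)$. The uncentred Hardy--Littlewood maximal operator over open balls of $\R^n$ is denoted by $\M$.

Fix $\Lambda\ge1$. A \emph{strain field} is a measurable symmetric matrix field $g$ with $\Lambda^{-2}I\le g\le\Lambda^2I$. It is the prescribed value of the right Cauchy--Green tensor. For smooth $g$, we write $\nabla^g$ for the Levi-Civita connection and $\Rm=(R_{ijkl})$ for the Cartesian components of its curvature. The sign is chosen so that $\Rm(\xi,\zeta,\zeta,\xi)$ has the sign of the sectional curvature. A matrix field is identified with the $n$ one-forms given by its rows.

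We write $a\lesssim b$ if $a\le cb$, where $c$ depends only on $\Omega$, $\Lambda$ and the numerical parameters of the statement at hand. We write $a\approx b$ if also $b\lesssim a$. By scaling, the same constants serve for all the domains $t\Omega$ with $1/2\le t\le1$. For a distribution $\mu$ and $1<p<\infty$, with conjugate exponent $p'$,
\[
\|\mu\|_{W^{-2,p}}=\sup\big\{|\mu(\varphi)|:\ \varphi\in C_c^\infty(\Omega),\ \|\nabla^2\varphi\|_{L^{p'}}\le1\big\}.
\]

\subsection{Admissible Deformations}

A map from an open subset of $\R^n$ to $\R^n$ is \emph{$L$-admissible} if it is $L$-bi-Lipschitz near each point and its Jacobian is positive almost everywhere. We shall often use the weak-$*$ continuity of minors along uniformly Lipschitz sequences.

\begin{lemma}\label{adm}
(a) An $L$-admissible map on $B(x,r)$ is $L$-bi-Lipschitz on $B(x,r/L^2)$. Hence locally uniform limits of $L$-admissible maps are $L$-admissible.

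(b) An injective $M$-Lipschitz map with Jacobian at least $\gamma>0$ is $L$-admissible, with $L=L(n,M,\gamma)$.

(c) Let uniformly Lipschitz maps $y_k$ converge uniformly to $y$, and let strain fields $g_k$ converge to $g$ almost everywhere. If $\dist(\nabla y_k,SO(n)\sqrt{g_k})\le f_k$ and $f_k\to f$ in $L^1$, then $e(y)\lesssim f$.
\end{lemma}

\begin{proof}
Part (a) is John's theorem \cite{Jo}, proved by lifting the radii of $B(y(x),r/L)$. In (b) the map is quasiconformal, so its inverse is a Sobolev map, with gradient bounded by $M^{n-1}/\gamma$; see \cite{MV}. In (c), weak convergence shows that $\nabla y\,g^{-1/2}$ has operator norm at most $1+cf$ and determinant at least $1-cf$. Where $f$ is small, the determinant is therefore positive and all singular values are $1+O(f)$. Elsewhere the Lipschitz bound suffices.
\end{proof}

We use Sullivan's deformation theorem in the quantitative form given by Tukia and V\"ais\"al\"a \cite[Section 3]{TV}; see also \cite{Lu}. It holds in every dimension.

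\begin{theorem}[Sullivan \cite{Su}, Tukia and V\"ais\"al\"a \cite{TV}]\label{sul}
Let $U\subset\R^n$ be open and $K\subset U$ compact. Give the space of embeddings $U\to\R^n$ the compact-open topology. There are a compact set $K'\subset U$ and a continuous map $h\mapsto h^*$, from a neighbourhood of $\id$ into this space, such that $\id^*=\id$, $h^*=\id$ on $K$, and $h^*=h$ on $U\setminus K'$. If $h$ is locally $L$-bi-Lipschitz, then $h^*$ is locally $L^*$-bi-Lipschitz, with $L^*=L^*(L,U,K)$.
\end{theorem}

Define $H=h\circ(h^*)^{-1}$ on $h^*(U)$ and $H=\id$ outside $h^*(K')$. The two definitions agree on the overlap, and we obtain the following statement.

\begin{cor}\label{ext}
A locally $L$-bi-Lipschitz embedding $h:U\to\R^n$ with $\sup|h-\id|$ small enough agrees on $K$ with an $LL^*$-admissible map $H:\R^n\to\R^n$. Moreover, $\sup|H-\id|\to0$ as $\sup|h-\id|\to0$.
\end{cor}

\subsection{Useful Inequalities}\label{useful}

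For a positive measure or a nonnegative function $\mu$ on $\Omega$, and for $x\in\R^n$, put
\[
I_k\mu(x)=\int_\Omega|x-z|^{k-n}\,d\mu(z),\qquad k=1,2.
\]
Sources near the boundary have a short range of influence, so we also need truncated potentials. We define $\tilde I_1\mu$ by restricting the integral to $|x-z|\le A\delta(z)$, and $\tilde I_2\mu$ by restricting it to $|x-z|\le A(A+2)\delta(z)$. The following facts are proved in Appendix \ref{appA}.

\begin{ineq}\label{pot}
Let $f\ge0$ be a function and $\mu\ge0$ a Radon measure on $\Omega$, and let $1<p<\infty$.

(a) For $x\in\Omega$, $\ \int_{B_0}\big(\int_{[z,x]}f\,d\mathcal H^1\big)dz\lesssim\tilde I_1f(x)$.

(b) $\tilde I_1\tilde I_1\mu\lesssim\tilde I_2\mu$ and $I_1I_1\mu\lesssim I_2\mu$.

(c) $\M I_k\mu\lesssim I_k\mu$ for $k=1,2$.

(d) $\|\tilde I_2\mu\|_{L^p(\R^n)}\lesssim\|\mu\|_{W^{-2,p}}$.

(e) Let $\kappa\ge1$. If $r^2\mu(B(x,r))\le\int_{B(x,\kappa r)}f$ whenever $\kappa r\le\delta(x)$, then $\|\mu\|_{W^{-2,p}}\lesssim\|f\|_{L^p}$.
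\end{ineq}

\subsection{Poincar\'e's Lemma for a Connection}

Recall Cartan's homotopy formula for a smooth one-form $\alpha$:
\begin{equation}\label{cartan}
\alpha(x)-d_x\!\int_{[z,x]}\alpha=\int_0^1t\,d\alpha\big(z+t(x-z)\big)[x-z,\,\cdot\,]\,dt .
\end{equation}
Averaging it over $z$ is the device of Iwaniec and Lutoborski \cite{IL}. We apply the same averaging to parallel transport. Radial gauges are classical \cite{Uh}, and integration over their centres is also used in \cite{YM}.

Let $\omega$ be a one-form with values in the skew matrices. We put $R=d\omega+\omega\wedge\omega$, and $DS=dS-S\omega$ for a matrix field $S$.

\begin{lemma}\label{sec}
If $\omega$ is smooth in $\Omega$, there is a smooth matrix field $S$ with $|S|\le\sqrt n$ and
\[
|DS|\lesssim\tilde I_1|R|,\qquad \dist(S,SO(n))\lesssim\tilde I_2|R|\qquad\text{in }\Omega .
\]
\end{lemma}

\begin{proof}
For $z\in B_0$, let $Q_z:\Omega\to SO(n)$ satisfy $Q_z(z)=I$ and $DQ_z=0$ along rays from $z$. The connection $\omega_z=-(DQ_z)Q_z^T$ has curvature $Q_zRQ_z^T$ and vanishes on radial vectors. The contraction of $\omega_z\wedge\omega_z$ with a radial vector is therefore zero, and \eqref{cartan} gives
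\begin{equation}\label{radial}
|DQ_z(x)|=|\omega_z(x)|\lesssim\int_{[z,x]}|R|\,d\mathcal H^1 .
\end{equation}
Inequality \ref{pot}(a), applied to $|R|1_{B_0}$ and integrated over $x\in B_0$, provides $z_0\in B_0$ with $\int_{B_0}|DQ_{z_0}|\lesssim\int_{B_0}|R|$. Set
\[
S(x)=\fint_{B_0}Q_{z_0}(z)\,Q_z(x)\,dz .
\]
The bound on $DS$ follows from \eqref{radial} and Inequality \ref{pot}(a).

Along a segment on which a rotation field $Q$ is parallel, $(YQ^T)'=(DY)Q^T$ for every matrix field $Y$. Taking $Y=Q_{z_0}$ gives
\[
|Q_{z_0}(z)Q_z(x)-Q_{z_0}(x)|\le\int_{[z,x]}|DQ_{z_0}|\,d\mathcal H^1 .
\]
Hence $f=\dist(S,SO(n))$ satisfies $\int_{B_0}f\le\int_{B_0}|S-Q_{z_0}|\lesssim\int_{B_0}|R|$. Taking $Y=S$ gives $f(x)\le f(z)+\int_{[z,x]}|DS|\,d\mathcal H^1$. On averaging over $z\in B_0$ we find
\[
f(x)\lesssim\int_{B_0}|R|+\tilde I_1\tilde I_1|R|(x)\lesssim\tilde I_2|R|(x).\qedhere
\]
\end{proof}

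\begin{cor}\label{lip}
Let $\omega$ and $S$ be as above. Let $P$ be a matrix field with $\det P>0$ such that $g=P^TP$ is a strain field. Put $\beta=SP$ and $T=dP+\omega\wedge P$. Assume that either

(i) $P$ is smooth and $T=0$, in which case we set $F=\tilde I_2|R|$; or

(ii) $T$ is a finite measure and $R\in L^1$, in which case we set $F=I_1|T|+I_2|R|$.

\noindent Then there is $y_0:\R^n\to\R^n$, with Lipschitz constant $\lesssim1$, such that
\begin{equation}\label{y0}
|\nabla y_0-\beta|+\dist\big(\beta,SO(n)\sqrt g\big)\lesssim F+1_{\{\M F>1\}}\qquad\text{a.e. in }\Omega .
\end{equation}
\end{cor}

\begin{proof}
The second term is bounded by Lemma \ref{sec}. For the first, note that $d\beta=DS\wedge P+ST$. In case (i), put $w(x)=\fint_{B_0}(\int_{[z,x]}\beta)\,dz$. By \eqref{cartan} and Inequalities \ref{pot}(a),(b),
\[
|\nabla w-\beta|\lesssim\tilde I_1|d\beta|\lesssim F .
\]
In case (ii), apply the same formula to mollifications of $\beta$ on $t\Omega$ and pass to the limit. This gives $w\in W^{1,1}(\Omega)$ with $|\nabla w-\beta|\lesssim I_1|d\beta|\lesssim F$.

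The sets $\Omega\cap B(x,r)$, with $x\in\Omega$ and $r\le2A$, are convex and have volume $\approx r^n$. Poincar\'e's inequality on these sets gives, at Lebesgue points,
\[
|w(x)-w(x')|\lesssim|x-x'|\big(1+\M F(x)+\M F(x')\big).
\]
Let $y_0$ be a Lipschitz extension of $w$ from $\Omega\cap\{\M F\le1\}$. Then $\nabla y_0=\nabla w$ almost everywhere on that set, and \eqref{y0} follows.
\end{proof}

\subsection{Regularity Results}

A limit of almost isometric maps has a positive Jacobian, but it may be a branched cover. The next theorem rules this out when the curvature tends to zero in $L^1$. The usual Bochner identity contains the term $\Ric(\nabla u,\nabla u)$, which an $L^1$ bound on the curvature does not control. We therefore replace the Laplace equation by one whose flux saturates.

\begin{theorem}\label{nobranch}
Let $B$ be the unit ball and $M\ge1$. Let $g_k$ be strain fields and $\beta_k$ matrix fields, smooth near $\overline B$, with $|\beta_k|\le M$. Let $M$-Lipschitz maps $y_k$ converge uniformly on $B$ to $y$. Suppose that
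\begin{equation}\label{hyp}
\int_B\Big(|\nabla y_k-\beta_k|+\dist\big(\beta_k,SO(n)\sqrt{g_k}\big)+|\nabla^{g_k}\beta_k|+|\Rm(g_k)|\Big)\,dx\longrightarrow0 .
\end{equation}
Then $y$ is orientation preserving and $L_0$-bi-Lipschitz on $B(0,c_0)$, where $c_0\in(0,1)$ and $L_0$ depend only on $n$, $\Lambda$ and $M$.
\end{theorem}

\begin{proof}
Since $\det\nabla y_k-\sqrt{\det g_k}\to0$ in $L^1$, we have $J:=\det\nabla y\ge\Lambda^{-n}$. Put
\[
Xu=(X_1u,\dots,X_nu)=(\nabla y)^{-T}\nabla u,
\]
so that $X_iy^l=\delta_{il}$. For $O\subset B$ open, call $u\in H^1_{\rm loc}(O)$ \emph{harmonic} if $\int Xu\cdot X\varphi\,J\,dx=0$ for all $\varphi\in C_c^\infty(O)$. This is a symmetric, uniformly elliptic equation in divergence form. We shall show that its solutions are analytic functions of $y$, and that they separate points.

\medskip\noindent(a) \emph{If $u$ is harmonic, then $Xu\in H^1_{\rm loc}$.}
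Fix a ball $B'\Subset O$. Choose $K_k\to\infty$ and $\tau_k\to0$, with $0<\tau_k\le1$, such that $K_k^2\|\Ric(g_k)\|_{L^1}\le1$ and $\tau_k\sup_B|\Ric(g_k)|\le1$. Omitting the index $k$, define
\[
a(s)=\tau+\frac{K}{K+\sqrt{1+s^2}},\qquad b(s)=s\,a(s).
\]
Then $b'=\tau+K\big(K+(1+s^2)^{-1/2}\big)\big(K+\sqrt{1+s^2}\big)^{-2}$, and so
\begin{equation}\label{ab}
\max\{\tau,a^2/2\}\le b'\le a\le2,\qquad b\le K+\tau s .
\end{equation}
Both $a$ and $b'$ tend to $1$ locally uniformly as $k\to\infty$.

Let $u_k\in u+H^1_0(B')$ solve
\[
\Div_{g_k}V=0,\qquad V=a(s)\operatorname{grad}_{g_k}u_k,\qquad s=|du_k|_{g_k}.
\]
For fixed $k$ this is the Euler--Lagrange equation of a smooth, uniformly convex integrand of quadratic growth. The solution therefore exists and is smooth in $B'$ \cite{LU}. Up to \eqref{hess}, norms and integrals refer to $g_k$. Constants $c$ may depend on $u$ and on a cut-off function, but not on $k$ or on the truncation level $N\ge1$.

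Testing with $u_k-u$ gives $\int as^2\le c$. Since $1/(as)\le1/N+2/K$ for $s>N$, we obtain
\begin{equation}\label{tail}
\int_{\{s>N\}}s\le c\Big(\frac1N+\frac1{K_k}\Big),\qquad\limsup_k\int_{\{s\le N\}}s^2\le c .
\end{equation}
In particular, the gradients $\nabla u_k$ are equi-integrable on $B'$.

We have $\nabla^{g_k}V=\mathbb A\Hess u_k$. Here $\mathbb A$ is symmetric, with eigenvalue $b'$ along $V$ and eigenvalue $a$ on the orthogonal complement. Put $Z=\mathbb A^{1/2}(\Hess u_k)\mathbb A^{1/2}$. As $V$ is divergence free, the Ricci identity gives
\begin{equation}\label{boch}
\Div_{g_k}\big(\nabla^{g_k}_VV\big)=\tr\big((\nabla^{g_k}V)^2\big)+\Ric(V,V)=|Z|^2+\Ric(V,V).
\end{equation}
(The Euclidean form of this identity is standard for nonlinear fluxes; see for instance \cite{CM}.) From $\nabla^{g_k}_VV=\mathbb A^{1/2}Z\mathbb A^{-1/2}V$ and \eqref{ab} we get
\[
|\nabla^{g_k}_VV|^2\le a|Z|^2\,b^2/b'\le2as^2|Z|^2 .
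\]
By \eqref{ab} and the choice of $K$ and $\tau$,
\[
\int|\Ric||V|^2\le2K^2\int|\Ric|+2\tau\sup|\Ric|\int as^2\le c .
\]
Multiply \eqref{boch} by $\varphi^2$, with $\varphi\in C_c^\infty(B')$, integrate by parts and use Young's inequality. This gives $\int\varphi^2|Z|^2\le c$. Since $\mathbb A\to I$ uniformly on $\{s\le2N\}$,
\begin{equation}\label{hess}
\limsup_k\int_{\{s\le2N\}}\varphi^2|\Hess u_k|^2\le c .
\end{equation}

Let $v_k=\beta_kg_k^{-1}\nabla u_k$. Its components are the $g_k$-inner products of $du_k$ with the rows of $\beta_k$. Let $v_k^N=h(s/N)v_k$, where $h$ is a cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then
\[
|\nabla v_k^N|\le c\,1_{\{s\le2N\}}|\Hess u_k|+cN|\nabla^{g_k}\beta_k| .
\]
The last term tends to zero in $L^1$. By \eqref{hess}, $(v_k^N)_k$ is precompact in $L^1_{\rm loc}$, and the gradients of its limits are bounded in $L^2_{\rm loc}$ independently of $N$. Together with \eqref{tail}, this shows that a subsequence of $v_k$ converges in $L^1(B')$ to some $v\in L^2(B')\cap H^1_{\rm loc}(B')$.

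It remains to identify $v$. We may assume $u_k\rightharpoonup\tilde u$ in $W^{1,1}(B')$, with $\tilde u-u\in W^{1,1}_0(B')$. By \eqref{hyp} and equi-integrability,
\[
\nabla u_k-\nabla y_k^Tv_k\to0,\qquad\sqrt{\det g_k}\,V-\adj(\nabla y_k)\,v_k\to0\qquad\text{in }L^1(B').
\]
The minors of $\nabla y_k$ converge weakly-$*$ and $v_k$ converges strongly. Hence $\nabla\tilde u=\nabla y^Tv$ and $\Div(\adj(\nabla y)v)=0$. Thus $\tilde u\in u+H^1_0(B')$ is harmonic and $X\tilde u=v$. Uniqueness gives $\tilde u=u$, which proves (a).

\medskip\noindent(b) \emph{If $u$ is harmonic, then so is $X_iu$, and $X_iX_ju=X_jX_iu$.}
For $w\in H^1_{\rm loc}$ and a test function $\varphi$,
\begin{equation}\label{null}
\int(\varphi X_iw+wX_i\varphi)J=0,\qquad\int(X_iw\,X_j\varphi-X_jw\,X_i\varphi)J=0 .
\end{equation}
Indeed, up to sign the integrands are $d(w\varphi)\wedge\bigwedge_{l\ne i}dy^l$ and, for $i\neq j$, $dw\wedge d\varphi\wedge\bigwedge_{l\ne i,j}dy^l$. By (a) and \eqref{null}, $X_iX_ju=X_jX_iu$ and $\sum_jX_jX_ju=0$ almost everywhere. The second identity in \eqref{null}, with $w=X_ju$, now gives
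\[
\sum_j\int X_jX_iu\,X_j\varphi\,J=\sum_j\int X_iX_ju\,X_j\varphi\,J=\sum_j\int X_jX_ju\,X_i\varphi\,J=0 .
\]

\medskip\noindent(c) \emph{There is $c_1=c_1(n,\Lambda,M)\in(0,1/4)$ such that every $u$ harmonic in $B(x_0,r)$ satisfies}
\begin{equation}\label{taylor}
u(x_1)=\sum_\alpha\frac{X^\alpha u(x_0)}{\alpha!}\big(y(x_1)-y(x_0)\big)^\alpha\qquad\text{for }x_1\in B(x_0,c_1r).
\end{equation}
Let $|\alpha|=m\ge1$. By (b), we may apply Caccioppoli's inequality on $m$ nested balls whose radii differ by $r/(4m)$, and then De Giorgi's local bound. This gives
\[
|X^\alpha u|\le c(u)\,(Cm/r)^m\quad\text{on }B(x_0,r/4),\qquad C=C(n,\Lambda,M).
\]
In particular, all the functions $X^\alpha u$ are locally Lipschitz. Put
\[
p_m(x)=\sum_{|\alpha|\le m}\frac{X^\alpha u(x)}{\alpha!}\big(y(x_1)-y(x)\big)^\alpha .
\]
The sum telescopes under $X_i$, leaving $X_ip_m=\sum_{|\alpha|=m}X_iX^\alpha u\,(y(x_1)-y)^\alpha/\alpha!$. On $B(x_0,c_1r)$ this is at most
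\[
c(u)\big(C(m+1)/r\big)^{m+1}(2nMc_1r)^m/m!\,,
\]
which tends to zero if $c_1$ is small. Hence $p_m(x_1)-p_m(x_0)\to0$. Since $p_m(x_1)=u(x_1)$, this is \eqref{taylor}.

It follows that the set where all $X^\alpha u$ vanish is both open and closed. Harmonic functions thus have the unique continuation property.

\medskip\noindent(d) \emph{The map $y$ is injective on $B(0,c_1/2)$.}
Let $\Gamma$ be the Green function of the equation in $B$. It is symmetric, harmonic in each variable off the diagonal, and unbounded at its pole \cite{LSW}. Suppose that $x_1\ne x_2$ lie in $B(0,c_1/2)$ and $y(x_1)=y(x_2)$. For $1/2<|z|<1$, formula \eqref{taylor} applied to $\Gamma(\cdot,z)$ on $B(0,1/2)$ gives $\Gamma(x_1,z)=\Gamma(x_2,z)$. By unique continuation this holds for all $z\in B\setminus\{x_1,x_2\}$. Letting $z\to x_1$ gives a contradiction.

Lemma \ref{adm}(b), followed by Lemma \ref{adm}(a), completes the proof.
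\end{proof}

Rescaling, and arguing by contradiction with the Arzel\`a--Ascoli theorem, gives a statement on a single ball.

\begin{cor}\label{chart}
For every $\eta>0$ there is $\varepsilon_0=\varepsilon_0(\eta,n,\Lambda,M)>0$ with the following property. Let the strain field $g$ and the matrix field $\beta$ be smooth near the closure of $B=B(x,r)$, with $|\beta|\le M$. Let $y_0$ be $M$-Lipschitz, and suppose that
\begin{equation}\label{small}
\fint_B\Big(|\nabla y_0-\beta|+\dist\big(\beta,SO(n)\sqrt g\big)+r|\nabla^g\beta|+r^2|\Rm|\Big)\le\varepsilon_0 .
\end{equation}
Then there is an orientation preserving $L_0$-bi-Lipschitz map $\phi$ on $B(x,c_0r)$ with $|\phi-y_0|\le\eta r$.
\end{cor}

These local approximations have to be joined. Let $G\subset\R^n$ be closed and nonempty, put $\rho=\dist(\cdot,G)$, and let $0<\sigma\le1/10$. The \emph{$\sigma$-Whitney cubes} of $\R^n\setminus G$ are the maximal dyadic cubes $Q$ with $\diam Q\le\sigma\dist(Q,G)$. On $3Q$, the function $\rho$ is comparable to $\ell(Q)$. The next lemma is proved in Appendix \ref{appB}, following the gluing scheme of \cite{TV2}.

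\begin{lemma}\label{glue}
There is $L_1=L_1(n,\sigma,L_0)$, and for each $\eta'>0$ there is $\eta=\eta(\eta',n,\sigma,L_0)>0$, such that the following holds. Let $y_0:\R^n\to\R^n$ be continuous, and let $\mathcal W$ be a family of $\sigma$-Whitney cubes. Suppose that for each $Q\in\mathcal W$ there is an orientation preserving $L_0$-bi-Lipschitz map $\phi_Q$ on $3Q$ with $|\phi_Q-y_0|\le\eta\rho$. Then there is an $L_1$-admissible map $f$ on a neighbourhood of $\bigcup\mathcal W$ with $|f-y_0|\le\eta'\rho$.
\end{lemma}

\section{Incompatibility of Finite Strain Fields}\label{inc}

We first construct the deformation for smooth strain fields. The constants do not depend on smoothness, so the result then passes to discontinuous fields. The last part of the section proves the converse estimate for nonpositive curvature.

\subsection{Smooth Strain Fields}

\begin{theorem}\label{main}
There is $L=L(\Omega,\Lambda)$ such that every smooth strain field $g$ on $\Omega$ has an $L$-admissible deformation $y:\Omega\to\R^n$ with
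\begin{equation}\label{mainest}
e(y)\lesssim\min\big\{1,\M\tilde I_2|\Rm|\big\}\lesssim\min\big\{1,I_2|\Rm|\big\}\qquad\text{a.e. in }\Omega .
\end{equation}
The same deformation satisfies $\|e(y)\|_{L^p}\lesssim\big\||\Rm|\big\|_{W^{-2,p}}$ for all $1<p<\infty$.
\end{theorem}

\begin{proof}
It suffices to prove the first inequality in \eqref{mainest}. The other assertions then follow from Inequalities \ref{pot}(c),(d) and the maximal theorem.

Take $P=\sqrt g$, and let $\omega$ be the Levi-Civita connection in this coframe. Then $T=0$ and $|R|\approx|\Rm|$. Let $S$, $\beta$, $F=\tilde I_2|R|$ and $y_0$ be as in Corollary \ref{lip}(i). We have $|\nabla^g\beta|\lesssim|DS|$. Let $M\lesssim1$ bound both $|\beta|$ and the Lipschitz constant of $y_0$. This fixes $c_0$ and $L_0$. Put $\sigma=c_0/(20A)$, which fixes $L_1$. Put $\eta'=c_0/(16L_0L_1^2)$, and take $\eta\le\eta'$ as in Lemma \ref{glue}. For a small $\varepsilon=\varepsilon(\Omega,\Lambda)\in(0,1)$, to be chosen below, consider the compact set
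\[
G=\{x\in\overline\Omega:\ \M F(x)\le\varepsilon\}.
\]
If $G$ is empty, then $y=\id$ satisfies \eqref{mainest}. Otherwise let $\rho=\dist(\cdot,G)$. We shall find an admissible $y$ that equals $y_0$ on $G\cap\Omega$.

\medskip\noindent(a) \emph{Local approximation.} We claim that Corollary \ref{chart} applies, with the above $\eta$, on every ball $B=B(x,r)$ such that
\begin{equation}\label{good}
\rho(x)/(6A)\le r\le\delta(x)/2 .
\end{equation}
A fixed dilate of $B$ meets $G$, so $\fint_{3B}F\lesssim\varepsilon$. For the same reason, $F$ has mean $\lesssim\varepsilon$ on every ball of radius at least $r$ that meets $B$. For small $\varepsilon$ it follows that $B\cap\{\M F>1\}\subset\{\M(F1_{3B})>1\}$. The latter set has measure $\lesssim\varepsilon|B|$ by the weak type inequality. By \eqref{y0}, the first two terms in \eqref{small} have mean $\lesssim\varepsilon$.

For $x',z\in B$ we have $|x'-z|\le2r\le2\delta(z)$. Hence, for every $x'\in B$,
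\[
r\fint_B|DS|+r^2\fint_B|R|\lesssim\tilde I_1|DS|(x')+\tilde I_2|R|(x')\lesssim F(x').
\]
Averaging over $x'$ bounds the remaining two terms in \eqref{small} by a multiple of $\varepsilon$. The claim follows for small $\varepsilon$.

\medskip\noindent(b) \emph{Retreat from the boundary.} Define
\[
\Psi(x)=\Big(1-\frac{\rho(x)}{4A}\Big)x,\qquad x\in\Omega .
\]
The map $\Psi-\id$ is $\frac12$-Lipschitz. So $\Psi$ is an orientation preserving $2$-bi-Lipschitz map onto an open set $\Omega'\subset\Omega$, and it fixes $G\cap\Omega$. Concavity of $\delta$ gives $\delta(\Psi(x))\ge\rho(x)/(2A)$, while $\rho(\Psi(x))\le\frac54\rho(x)$. Therefore $\rho\le3A\delta$ on $\Omega'$.

\medskip\noindent(c) \emph{Gluing.} Let $\mathcal W$ consist of the $\sigma$-Whitney cubes of $\R^n\setminus G$ that meet $\Omega'$. For $Q\in\mathcal W$, pick $x\in Q\cap\Omega'$ and put $r=\rho(x)/(6A)$. Then \eqref{good} holds and $3Q\subset B(x,c_0r)$. By (a) there is a map $\phi_Q$ on $3Q$ with $|\phi_Q-y_0|\le\eta r\le\eta\rho$. Lemma \ref{glue} yields an $L_1$-admissible map $f$ on $\Omega'\setminus G$. We extend it by $f=y_0$ on $G\cap\Omega$. Then $|f-y_0|\le\eta'\rho$ on all of $\Omega'$.

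\medskip\noindent(d) \emph{Behaviour near $G$.} Let $x\ne x'$ be close to a point of $G\cap\Omega$, and put $h=|x-x'|$. Suppose first that $h<\rho(x)/L_1^2$. Lemma \ref{adm}(a), applied on $B(x,\rho(x))\subset\Omega'\setminus G$, gives
\[
h/L_1\le|f(x)-f(x')|\le L_1h .
\]
Otherwise put $r=2L_1^2h/c_0$. Then $\rho(x),\rho(x')\le r$, condition \eqref{good} holds, and $x'\in B(x,c_0r)$. At both $x$ and $x'$, the map $\phi$ given by (a) satisfies $|f-\phi|\le2\eta'r=h/(4L_0)$. Hence
\[
h/(2L_0)\le|f(x)-f(x')|\le2L_0h .
\]
Thus $f$ is locally $\max\{L_1,2L_0\}$-bi-Lipschitz in $\Omega'$. Almost everywhere on $G$ we have $\nabla f=\nabla y_0$, and $e(y_0)\lesssim F\le\M F\le\varepsilon$ by \eqref{y0}. For small $\varepsilon$ the Jacobian of $f$ is therefore positive there too, and $f$ is admissible.

The map $y=f\circ\Psi$ is admissible on $\Omega$, with a constant depending only on $\Omega$ and $\Lambda$. It equals $y_0$ on $G\cap\Omega$, so $e(y)\lesssim\M F\le1$ almost everywhere on that set. Outside $G$ we have $e(y)\lesssim1$ and $\M F>\varepsilon$. This proves \eqref{mainest}.
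\end{proof}

\begin{rem}[Total curvature and stored energy]\label{mass}
The weak type bound for $I_2$ gives
\[
\|e(y)\|_{L^{n/(n-2),\infty}}\lesssim\|\Rm\|_{L^1}.
\]
Let $n=3$. Let $W\ge0$ be locally bounded on $\{\det>0\}$, and bounded by a multiple of $\dist^2(\cdot,SO(3))$ near $SO(3)$. It may be infinite on $\{\det\le0\}$ and may blow up at any rate as $\det\to0$. The gradient of $y$ stays in a fixed compact subset of $\{\det>0\}$, and $|x|^{-1}$ is locally square integrable. Hence
\[
\int_\Omega W\big(\nabla y\,g^{-1/2}\big)\,dx\le C(\Omega,\Lambda,W)\Big(\int_\Omega|\Rm|\Big)^2 .
\]
\end{rem}

\begin{rem}[Optimality of the exponent]
Fix a smooth nonflat strain field $g_1$ equal to $I$ outside $B_0$, and let $g_r=g_1(\cdot/r)$. Its total curvature is a multiple of $r^{n-2}$. By scaling and Lemma \ref{adm}, every $L$-admissible map has $\int_{B(0,r)}e(y)\ge cr^n$ with $c>0$. So the exponent $n/(n-2)$ in Remark \ref{mass} cannot be increased.
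\end{rem}

\subsection{Discontinuous Strain Fields}

Let $g$ be any strain field. We say that a finite positive measure $\mu$ on $\Omega$ \emph{dominates the incompatibility} of $g$ if the following holds for each $t<1$. There are smooth strain fields $g_k\to g$ almost everywhere in $t\Omega$, such that the measures $|\Rm(g_k)|\,dx$ converge weakly-$*$ on $t\overline\Omega$ to a measure not exceeding $\mu$.

Weak-$*$ convergence of these measures implies convergence of their potentials in $L^1$. We may therefore apply Theorem \ref{main} to $g_k$ and use Lemma \ref{adm}(a),(c), first as $k\to\infty$ and then as $t\to1$. The outcome is the following.

\begin{proposition}\label{rough}
If $\mu$ dominates the incompatibility of a strain field $g$, there is an $L$-admissible deformation with $e(y)\lesssim\min\{1,I_2\mu\}$ almost everywhere. In particular, if $\mu=0$, then $g=\nabla y^T\nabla y$.
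\end{proposition}

\begin{rem}[Distributional curvature]\label{GT}
Let $g\in W^{1,2}$. Each $R_{ijkl}$ is the sum of a constant coefficient expression in $\nabla^2g$ and a quadratic expression in $\nabla g$ with coefficients smooth in $g$. It is thus a distribution \cite{GT}. Under mollification, $\Rm(g_\epsilon)-(\Rm(g))_\epsilon\to0$ in $L^1_{\rm loc}$. Consequently, if $\Rm(g)$ is a finite measure, its total variation dominates the incompatibility of $g$.
\end{rem}

Next let $\Sigma$ be a smooth hypersurface, closed in $\Omega$, with unit normal $\nu$. Let $g$ be a strain field that is smooth up to $\Sigma$ from either side, and suppose that its jump $\llbracket g\rrbracket$ vanishes on pairs of tangent vectors. The other components may jump. Let $N^\pm$ be the unit normals for the traces $g^\pm$, with $N^\pm\cdot\nu>0$, and let $\II^\pm$ be the corresponding second fundamental forms. We have $|N^\pm|\le\Lambda$ and $N^\pm\cdot\nu\ge1/\Lambda$.

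The jump of $g$ can be removed by a change of reference configuration. Choose $\psi\in C_c^\infty(\R)$ with $\psi(s)=s$ near $0$ and $-1/(2\Lambda)\le\psi'\le1$. Fix $t<1$. Near $t\overline\Omega$ define
\[
\Theta(z+s\nu)=z+s\nu+\epsilon\,\psi(s/\epsilon)\big(N^\pm(z)-\nu(z)\big),\qquad z\in\Sigma,\quad\pm s\ge0,
\]
and put $\Theta=\id$ away from $\Sigma$. Then $\nabla\Theta=I+\psi'(N^\pm-\nu)\otimes\nu+O(\epsilon)$, and $\Theta$ preserves the two sides of $\Sigma$. For small $\epsilon$ it is therefore admissible, with a constant depending only on $n$ and $\Lambda$. Since $|\Theta-\id|=O(\epsilon)$, Lemma \ref{adm}(a) shows that it is bi-Lipschitz on $t\Omega$, with the same dependence.

The metric $\hat g=\Theta^*g$ is piecewise smooth. It is also continuous, because on $\Sigma$ the vector $\nu$ is its unit normal from both sides. In the coordinates $(z,s)$, only the derivatives $\partial_s^2\hat g$ have a part concentrated on $\Sigma$. Only their tangential components enter the curvature, and $\llbracket\partial_s\hat g_{\alpha\beta}\rrbracket=\pm2\llbracket\II_{\alpha\beta}\rrbracket$. We apply Remark \ref{GT} and Proposition \ref{rough} to $\hat g$ on $t\Omega$, and compose the resulting map with $\Theta^{-1}$. This changes the potential by a bounded factor. Letting $t\to1$ and $\epsilon\to0$, with the help of Lemma \ref{adm}, we arrive at the next result.

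\begin{proposition}\label{interface}
For a piecewise smooth strain field as above, there is an $L'(\Omega,\Lambda)$-admissible deformation such that, for almost every $x$,
\[
e(y)(x)\lesssim\int_{\Omega\setminus\Sigma}\frac{|\Rm|(z)}{|x-z|^{n-2}}\,dz+\int_\Sigma\frac{|\llbracket\II\rrbracket|(z)}{|x-z|^{n-2}}\,d\mathcal H^{n-1}(z).
\]
\end{proposition}

\begin{rem}[Perfectly bonded interfaces]
The right hand side vanishes when $\Rm=0$ off $\Sigma$ and both fundamental forms are continuous across $\Sigma$. These are the classical junction conditions \cite{Is}. Their linearizations are the compatibility conditions of \cite[Section 3.1]{PG}. Proposition \ref{interface} bounds the strain caused by a failure of the bulk condition or of the condition on $\II$.
\end{rem}

\subsection{Strain Fields of Nonpositive Curvature}

Negative curvature produces an excess of volume, which an injective deformation can accommodate only by straining the body. Fujioka \cite{Fu} bounded the total curvature of a manifold in terms of upper bounds on sectional curvature and volume and a lower bound on the injectivity radius. We need a local bound that is linear in the strain. It comes from the invariance of the Liouville measure under the geodesic flow.

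\begin{lemma}\label{lower}
Let $g$ be a smooth strain field of nonpositive sectional curvature on the unit ball $B$. If $y\in W^{1,1}(B,\R^n)$ is injective outside a null set, then
\[
\int_{\frac14B}|\Rm|\lesssim E:=\int_Be(y).
\]
\end{lemma}

\begin{proof}
Put $r_1=1/(4\Lambda)$, $r_2=r_1/\Lambda^2$ and $r_3=r_2/(4\Lambda^2)$. Let $x\in\frac12B$. The map $\exp_x$ is defined on $\{|v|_g<r_1\}$ and is a local diffeomorphism there. By Gauss's lemma, every curve from $x$ of length less than $r_1$ lifts through it. Suppose that two geodesics from $x$, of length less than $r_2$, have the same end point. Their Euclidean linear interpolations have length less than $r_1$, so this homotopy lifts and the geodesics coincide. Thus $\exp_x$ is injective on $\{|v|_g<r_2\}$.

Let $j(t)$ be the Jacobian of $\exp_x$ at $tv$, and let $\gamma(t)=\exp_x(tv)$. Let $Y$ be the Jacobi matrix along $\gamma$ with $Y(0)=0$ and $Y'(0)=I$. By Hessian comparison, $U=Y'Y^{-1}-I/t$ is symmetric and nonnegative. The Riccati equation and the identity $j'=j\tr U$ give $j\ge1$ and
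\[
(tj)''=tj\big(-\Ric(\dot\gamma,\dot\gamma)+(\tr U)^2-\tr U^2\big)\ge t\,|\Ric(\dot\gamma,\dot\gamma)| .
\]
Writing $j=j(1)$ from now on, we obtain
\begin{equation}\label{jac}
j-1\ge\int_0^1t(1-t)\,|\Ric(\dot\gamma,\dot\gamma)|\,dt .
\end{equation}

Let $m$ be the Liouville measure on the sets $Z_i=\{(x,v):x\in\frac12B,\ |v|_g<r_i\}$. Put
\[
l(x,v)=|y(\exp_xv)-y(x)|,\qquad\chi(t)=(r_2-t)_+,\qquad\bar\chi=\int_{Z_2}\chi(|v|_g)\,dm .
\]
Under the substitution $x'=\exp_xv$, the measure $j\,dm$ becomes $d{\rm vol}_g(x)\,d{\rm vol}_g(x')$. Moreover, $\sqrt{\det g}\le|\det\nabla y|+c\,e(y)$. The injectivity of $\exp_x$ and of $y$, with the area formula, therefore gives
\[
\int_{Z_2}\chi(l)\,j\,dm\le\bar\chi+cE .
\]
On the other hand, $y$ is absolutely continuous along almost every geodesic, so $l\le|v|_g+c\int_0^1e(y)(\gamma(t))\,dt$. The function $\chi$ is nonincreasing and Lipschitz, and the geodesic flow preserves $m$. Hence
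\[
\int_{Z_2}\chi(l)\,dm\ge\bar\chi-cE .
\]
Subtracting, and using $j\ge1$, we get $\int_{Z_2\cap\{l\le r_2/2\}}(j-1)\,dm\lesssim E$.

On $Z_3$ we have $\Lambda|x-x'|\le r_2/4$, and so $l\le r_2/4+\int_{[x,x']}e(y)\,d\mathcal H^1$ almost everywhere. Chebyshev's inequality gives
\[
\int_{Z_3\cap\{l>r_2/2\}}j\,dm\lesssim\int_B\int_B\int_{[x,x']}e(y)\,d\mathcal H^1\,dx\,dx'\lesssim E .
\]
Thus $\int_{Z_3}(j-1)\,dm\lesssim E$. For $0\le t\le1$, the image of $Z_3$ under the geodesic flow contains $\{x\in\frac14B,\ |v|_g<r_3\}$. By \eqref{jac}, the absolute value of the scalar curvature has integral $\lesssim E$ over $\frac14B$. Since the sectional curvatures have one sign, the scalar curvature controls $|\Rm|$.
\end{proof}

For $0<\lambda<1$, let $\mathcal I_\lambda$ be the set of maps $y\in W^{1,1}_{\rm loc}(\Omega,\R^n)$ that are injective, outside a null set, on each ball $B(x,\lambda\delta(x))$. No bound is imposed on their gradients. The set contains all injective Sobolev deformations. By Lemma \ref{adm}(a), it contains all $L$-admissible maps if $\lambda\le L^{-2}$.

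\begin{theorem}\label{two}
Let $L$ be as in Theorem \ref{main}, $0<\lambda\le L^{-2}$ and $1<p<\infty$. For every smooth strain field on $\Omega$ with nonpositive sectional curvature,
\[
\inf_{y\in\mathcal I_\lambda}\|e(y)\|_{L^p(\Omega)}\approx\|\Rm\|_{W^{-2,p}} .
\]
The constants depend only on $\Omega$, $\Lambda$, $\lambda$ and $p$.
\end{theorem}

\begin{proof}
For fixed orthonormal vectors $\xi,\zeta\in\R^n$, put $\mu_{\xi\zeta}=-\Rm(\xi,\zeta,\zeta,\xi)\ge0$. Let $y\in\mathcal I_\lambda$. Lemma \ref{lower}, rescaled, gives
\[
r^2\int_{B(x,r)}\mu_{\xi\zeta}\lesssim\int_{B(x,4r)}e(y)\qquad\text{whenever }4r\le\lambda\delta(x).
\]
Inequality \ref{pot}(e) yields $\|\mu_{\xi\zeta}\|_{W^{-2,p}}\lesssim\|e(y)\|_{L^p}$. By polarization, each $R_{ijkl}$ is a fixed linear combination of finitely many $\mu_{\xi\zeta}$. This proves the lower bound.

Let $\mu$ be the average of $\mu_{\xi\zeta}$ over all orthonormal pairs. It is a fixed linear combination of the $R_{ijkl}$. Since all $\mu_{\xi\zeta}$ are nonnegative, $|\Rm|\lesssim\mu$. By Inequality \ref{pot}(d), the deformation of Theorem \ref{main} satisfies
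\[
\|e(y)\|_{L^p}\lesssim\|\tilde I_2\mu\|_{L^p}\lesssim\|\mu\|_{W^{-2,p}}\lesssim\|\Rm\|_{W^{-2,p}}.\qedhere
\]
\end{proof}

\begin{rem}[Injectivity is needed]\label{need}
In cylindrical coordinates on a ball of $\R^3$, let
\[
g_\epsilon=dr^2+f_\epsilon(r)^2d\vartheta^2+dx_3^2 ,
\]
where $f_\epsilon$ is smooth and convex, $f_\epsilon(r)=r$ near $0$, and $f_\epsilon'=2$ for $r\ge\epsilon$. These metrics are nonpositively curved, with $\Lambda=2$. Their curvatures converge to a nonzero measure on the axis. The map $(r,\vartheta,x_3)\mapsto(r,2\vartheta,x_3)$ has Jacobian $2$ and strain $\lesssim\min\{1,\epsilon/r\}$, which tends to zero in every $L^p$ with $p<\infty$. So the lower bound in Theorem \ref{two} fails for maps that are merely orientation preserving.
\end{rem}

\section{Topological Defects and Metric Anomalies as Sources of Strain}\label{defects}

So far the source of strain has been the total incompatibility $\Rm$, to which dislocations contribute through their derivatives. We now estimate the strain by the defect densities themselves.

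\subsection{Dislocations and Disclinations as Measures}

A body with defects is described by a plastic distortion $P$ and a skew connection $\omega$. We assume that $\det P>0$, that $g=P^TP$ is a strain field, and that $\omega\in L^2(\Omega)$. The dislocation and disclination densities are the distributions
\[
T=dP+\omega\wedge P,\qquad R=d\omega+\omega\wedge\omega .
\]
These are Cartan's structure equations, whose linearizations are the defect relations used in \cite[Section 4.1]{PG}. We assume that $T$ and $R$ are finite measures. This covers piecewise smooth $P$ and $\omega$ with arbitrary jumps. The surface densities are then $\nu\wedge\llbracket P\rrbracket$ and $\nu\wedge\llbracket\omega\rrbracket$.

Mollify $\omega$ on $t\Omega$ and leave $P$ unchanged. The new dislocation density tends to $T$ in total variation. The new disclination density differs from the mollification of $R$ by a term that tends to zero in $L^1$. We apply Corollary \ref{lip}(ii), noting that $1_{\{\M F>1\}}\lesssim F$ by Inequality \ref{pot}(c). Lemma \ref{adm}(c) then allows us to remove the mollification and to let $t\to1$. This proves the following.

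\begin{proposition}\label{RC}
There is a deformation $y$, with Lipschitz constant $\lesssim1$, such that for almost every $x\in\Omega$,
\[
e(y)(x)\lesssim\min\Big\{1,\ \int_\Omega\frac{d|T|(z)}{|x-z|^{n-1}}+\int_\Omega\frac{d|R|(z)}{|x-z|^{n-2}}\Big\}.
\]
\end{proposition}

\begin{rem}[Metric anomalies and energy]
Suppose that growth or thermal expansion changes the strain field from $g$ to another strain field $g+q$, with $q$ merely measurable. The same deformation then satisfies the estimate with $|q|$ added on the right. For $n=3$, the weak $L^{3/2}$ bound for $I_1$ gives $\int\min\{1,I_1|T|\}^2\lesssim|T|(\Omega)^{3/2}$. Hence the three sources together produce an energy
\[
\int_\Omega e(y)^2\lesssim|T|(\Omega)^{3/2}+|R|(\Omega)^2+\int_\Omega|q|^2 .
\]
\end{rem}

\subsection{Dislocations and Loss of Injectivity}

The deformation in Proposition \ref{RC} cannot in general be made uniformly admissible. The conclusion of Theorem \ref{main} is thus a property of the Levi-Civita curvature that dislocation densities do not share.

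\begin{proposition}
Let $\Omega=B(0,2)\subset\R^3$. There are smooth distortions $P_k$, with a common bound $\Lambda$ and with $\omega=0$, such that $T_k\to0$ in $L^s$ for all $1\le s<2$, and yet, for every $L$,
\[
\liminf_{k\to\infty}\ \inf_{y\ L\text{-admissible}}\int_\Omega\dist\big(\nabla y,SO(3)P_k\big)>0 .
\]
\end{proposition}

\begin{proof}
Let $w(r,\vartheta,x_3)=(r,3\vartheta,x_3)$ in cylindrical coordinates, and let $Q_\vartheta$ be the rotation by $\vartheta$ about the axis. Then $\nabla w=Q_{3\vartheta}\operatorname{diag}(1,3,1)\,Q_{-\vartheta}$. As a loop in $GL^+(3)$ this is homotopic to $Q_{2\vartheta}$, which is contractible because $\pi_1(SO(3))=\mathbb Z/2$. Hence there is a smooth map $P:\R^2\to GL^+(3)$ that equals $\nabla w$ for $r\ge1$. Put $P_k(x)=P(kx_1,kx_2)$. Then $|T_k|\le ck\,1_{\{r\le1/k\}}$, which gives the first assertion.

If the second assertion failed, Lemma \ref{adm} would give an admissible map $y$ with $\nabla y\in SO(3)\nabla w$. By Liouville's theorem, $y$ is locally a rigid motion composed with $w$ away from the axis. The complement of the axis is connected, so a single rigid motion serves everywhere. But then $y$ is not injective near any point of the axis.
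\end{proof}

\section{Conclusion}\label{conc}

The Newtonian potential of the incompatibility bounds the elastic strain of a suitable orientation preserving, locally bi-Lipschitz deformation. This holds at finite strain, in every dimension $n\ge3$, with constants that depend only on the domain and on the eigenvalue bounds of the strain field. For nonpositive curvature it determines the least energy of uniformly locally injective deformations up to a constant factor.

Several questions are not settled here. Our upper bound involves $|\Rm|$ and does not see cancellation between defects of opposite sign, and our lower bound uses the sign of the curvature. We have therefore proved the relation of Lewicka and Mahadevan only for nonpositive curvature, and under the injectivity condition that Remark \ref{need} shows to be needed for uniform constants. We have considered only convex bodies. Multiply connected bodies would require additional terms for the holonomy around their holes. Finally, the estimate \eqref{mainest} concerns a constructed deformation. It bounds the energy of a minimizer, but we do not know whether minimizers satisfy a similar pointwise bound.

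\appendix

\section{Proof of the Inequalities in Section \ref{useful}}\label{appA}

(a) Substitute $w=x+t(z-x)$, with $0<t\le1$. Then $t\ge|x-w|/A$, and $\delta(w)\ge t\delta(z)\ge t$ by concavity. So $|x-w|\le A\delta(w)$, and the left hand side is at most
\[
\int_{\{|x-w|\le A\delta(w)\}}f(w)\,|x-w|\int_{|x-w|/A}^1t^{-n-1}\,dt\,dw\lesssim\tilde I_1f(x).
\]

\noindent(b) For $n\ge3$ we have $\int_{\R^n}|x-w|^{1-n}|w-z|^{1-n}dw=c|x-z|^{2-n}$. If $|x-w|\le A\delta(w)$ and $|w-z|\le A\delta(z)$, then $\delta(w)\le(A+1)\delta(z)$, and so $|x-z|\le A(A+2)\delta(z)$.

\medskip\noindent(c) This follows from $\M(|\cdot|^{k-n})\lesssim|\cdot|^{k-n}$ and Fubini's theorem.

\medskip For (d) and (e), partition $\Omega$ into half-open Whitney cubes $Q$. Take them so small that the cubes $Q^*=(2\kappa+5)Q$ lie in $\Omega$, have bounded overlap, and satisfy $\ell(Q)\approx\delta$ on $Q^*$. In (d) we take $\kappa=1$. Let $\chi_Q\in C_c^\infty(2Q)$ be standard nonnegative cut-offs equal to $1$ on $Q$.

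\medskip\noindent(d) Let $0\le f\in C_c^\infty(\R^n)$. Then $\int f\,\tilde I_2\mu=\int h\,d\mu$, where
\[
h(z)=\int_{\{|x-z|\le A(A+2)\delta(z)\}}|x-z|^{2-n}f(x)\,dx .
\]
On $Q$ we have $h\le h_Q:=|\cdot|^{2-n}*(f1_{3Q})+c\,\ell(Q)^2\inf_Q\M f$, and $h_Q$ is smooth in $3Q$. The Calder\'on--Zygmund and Young inequalities give
\[
\|\nabla^2(\chi_Qh_Q)\|_{L^{p'}}\lesssim\|\M f\|_{L^{p'}(3Q)} .
\]
Every finite sum $\varphi=\sum\chi_Qh_Q$ is therefore a test function with $\|\nabla^2\varphi\|_{L^{p'}}\lesssim\|f\|_{L^{p'}}$. Monotone convergence gives $\int h\,d\mu\lesssim\|\mu\|_{W^{-2,p}}\|f\|_{L^{p'}}$, and duality gives the claim.

\medskip\noindent(e) We use the Muckenhoupt--Wheeden inequality \cite[Theorem 3.6.2]{AH}. It states that every positive measure $\mu'$ on $\R^n$ satisfies
\[
\|(1-\Delta)^{-1}\mu'\|_{L^p}\lesssim\Big\|\sup_{0<r\le1}r^{2-n}\mu'(B(\cdot,r))\Big\|_{L^p}.
\]
Rescale so that $\ell(Q)=1$, and take $\mu'=\mu|_Q$. The supremum vanishes outside $3Q$. By hypothesis it is $\lesssim\M(f1_{Q^*})$ on $3Q$. Pair $\mu'$ with $\chi_Q\varphi$, where $\varphi\in C_c^\infty(\Omega)$, and scale back. This gives
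\[
\Big|\int_Q\varphi\,d\mu\Big|\lesssim\|f\|_{L^p(Q^*)}\sum_{i=0}^2\|\delta^{i-2}\nabla^i\varphi\|_{L^{p'}(2Q)} .
\]
Sum over $Q$ using H\"older's inequality. Hardy's inequality $\|\delta^{i-2}\nabla^i\varphi\|_{L^{p'}}\lesssim\|\nabla^2\varphi\|_{L^{p'}}$, valid on bounded Lipschitz domains, completes the proof.

\section{Proof of Lemma \ref{glue}}\label{appB}

If $3Q$ meets $3Q'$, the two cubes have comparable sides. We can therefore colour $\mathcal W$ with $N=N(n,\sigma)$ colours, so that cubes of the same colour have disjoint triples. Let $O_i(t)$ be the union of the cubes $tQ$ over all $Q\in\mathcal W$ of colour at most $i$, and put $t_i=2-i/(N+1)$.

We construct by induction $\Lambda_i$-admissible maps $f_i$ on $O_i(t_i)$ with $|f_i-y_0|\le\eta_i\rho$. Here $\Lambda_i$ depends only on $n$, $\sigma$ and $L_0$. The number $\eta_i$ depends on these and on $\eta$, and it tends to zero with $\eta$. For $i=0$ the domain is empty and there is nothing to prove.

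Suppose that $f_i$ is given, and let $Q$ have colour $i+1$. For $x\in2Q$, the set $\phi_Q(3Q)$ contains the ball of radius $\ell(Q)/(2L_0)$ about $\phi_Q(x)$. Hence, for small $\eta$, the map
\[
h=\phi_Q^{-1}\circ f_i
\]
is defined on $U_1=O_i(t_i)\cap t_iQ$. It is $L_0\Lambda_i$-admissible, and $|h-\id|\le L_0(\eta_i+\eta)\rho$. With $t'=(t_i+t_{i+1})/2$, put
\[
U=O_i(t')\cap t'Q,\qquad K=\overline{O_i(t_{i+1})\cap t_{i+1}Q}\subset U .
\]
The distance from $U$ to the complement of $U_1$ is at least $2c\,\ell(Q)$, with $c=c(n,\sigma)>0$.

For small $\eta$, the map $h$ is injective on $U$. Indeed, if $x,x'\in U$ and $h(x)=h(x')$, then $x'\in B(x,c\,\ell(Q))$. Since $h$ is close to the identity, its degree on this ball at the value $h(x)$ is $1$. Every preimage contributes $+1$ to the degree, so $x'=x$.

The cubes are dyadic, so only finitely many triples $(Q,U,K)$ occur up to translation and dilation. Corollary \ref{ext} therefore gives an admissible map $H_Q$ of $\R^n$ with $H_Q=h$ on $K$. Its constant depends only on $n$, $\sigma$ and $L_0\Lambda_i$. Moreover, $\sup|H_Q-\id|/\ell(Q)$ tends to zero with $\eta$, uniformly in $Q$. If $K$ is empty we take $H_Q=\id$.

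For small $\eta$ we have $H_Q(t_{i+1}Q)\subset3Q$. Define
\[
f_{i+1}=f_i\ \text{ on }O_i(t_{i+1}),\qquad f_{i+1}=\phi_Q\circ H_Q\ \text{ on }t_{i+1}Q\ \text{ for each $Q$ of colour }i+1 .
\]
The definitions agree on the overlaps, which lie in the sets $K$. The map $f_{i+1}$ is admissible with a constant $\Lambda_{i+1}$ of the required kind. On the new cubes, $|f_{i+1}-y_0|\le L_0|H_Q-\id|+\eta\rho$. This completes the induction.

Since $t_N>1$, the map $f=f_N$ is defined on a neighbourhood of $\bigcup\mathcal W$. It remains to put $L_1=\Lambda_N$ and to choose $\eta$ so that $\eta_N\le\eta'$. \qed

\end{document}
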